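\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}
\newcommand{\td}{\widetilde}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\title[The convergence rate of replica symmetry breaking]{The convergence rate of the replica-symmetry-breaking hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parisi's solution of mean-field spin glasses is the limit of a sequence of approximations in which the order parameter has $k$ atoms. For the Sherrington--Kirkpatrick model, expansions near the critical temperature and numerical work at zero temperature indicate that the error is of order $k^{-4}$. We prove this law at every temperature below the critical one, including zero, with an explicit constant. More generally, we identify the limit of $k^4$ times the error for every mixed $p$-spin model with $\pm1$ spins, in any external field. For convex multi-species models, we show that the error is $O(k^{-4})$, and that it has exactly this order unless the order parameter is singular. The proof rests on the convex relaxation of the Parisi formula found by Chen, Issa and Mourrat.
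\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the accuracy of finite replica symmetry breaking. Let $D\ge1$ be the number of species. For each $N$, we split $\{1,\dots,N\}$ into sets $I_{N,1},\dots,I_{N,D}$ with $|I_{N,d}|/N\to\lambda_d>0$. Let $\xi$ be an entire power series on $\R^D$ with nonnegative coefficients and no constant or linear term. We assume that \emph{$\xi$ is convex on $\R_+^D$}, which is automatic for $D=1$, and that $T_d=\partial_d\xi(\lambda)$ is positive for every $d$. Let $H_N$ be the centered Gaussian field on $\{-1,1\}^N$ with covariance
\[
\E[H_N(\sigma)H_N(\sigma')]=N\xi\Big(\Big(\frac1N\sum_{i\in I_{N,d}}\sigma_i\sigma_i'\Big)_{d\le D}\Big).
\]
The temperature is absorbed in $\xi$, and the spins of species $d$ feel a field $h_d\in\R$.

Given a measure $\nu$ on an interval $[0,T]$, with distribution function $\zeta(y)=\nu([0,y])$, and a function $f$, the Parisi PDE is
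\begin{equation}\label{e.pde}
-\partial_y\Phi=\tfrac12\big(\Phi_{xx}+\zeta(y)\Phi_x^2\big)\quad\text{on }[0,T)\times\R,\qquad \Phi(T,\cdot)=f .
\end{equation}
Let $Q=\prod_d[0,\lambda_d]$ and $\theta(q)=q\cdot\nabla\xi(q)-\xi(q)$. For a probability measure $\mu$ on $Q$, let $\nu_d$ be its image under $\partial_d\xi$, and let $\Phi_d$ solve \eqref{e.pde} with $T=T_d$, $\nu=\nu_d$ and $f=\log\cosh$. The Parisi functional is
\[
\cP(\mu)=\sum_{d}\lambda_d\Phi_d(0,h_d)-\frac12\theta(\lambda)+\frac12\int\theta\,\d\mu .
\]
We call $\mu$ \emph{monotone} if it is the image of the uniform law on $(0,1)$ under a map whose coordinates are all nondecreasing. We set
\[
P=\inf\{\cP(\mu):\mu\text{ monotone}\},\qquad P_k=\inf\{\cP(\mu):\mu\text{ monotone},\ |\supp\mu|\le k\}.
\]
By the Parisi formula \cite{Gue,Tal,Pan14,Pan15,CIM}, $P$ is the limit of
\[
\frac1N\E\log\sum_\sigma2^{-N}\exp\Big(H_N(\sigma)+\sum_dh_d\sum_{i\in I_{N,d}}\sigma_i\Big).
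\]
The number $P_k$ is the approximation with $k-1$ steps of replica symmetry breaking, and it decreases to $P$.

The speed of this convergence has been discussed since the scheme was introduced. For the Sherrington--Kirkpatrick (SK) model, Parisi \cite{Par} found an error of order $k^{-4}$ in an expansion near the critical temperature, and Jani\v s and Kl\'i\v c \cite{JK} refined the computation. The same exponent was observed numerically at zero temperature \cite{OSS,OS}. It underlies the prediction of the finite-size exponents $2/3$ and $1/6$ in \cite{ABMM}. On the rigorous side, Guerra's Lipschitz estimate \cite{Gue} gives $P_k-P=O(k^{-1})$. To our knowledge, the $k^{-4}$ law has not been proved at any temperature.

To state our results, we attach a constant to a solution of \eqref{e.pde} and a field $h\in\R$. Let $B$ be a Brownian motion, and let
\begin{equation}\label{e.X}
\d X_y=\zeta(y)\Phi_x(y,X_y)\,\d y+\d B_y,\qquad X_0=h .
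\end{equation}
Writing $\rho$ for the density of the absolutely continuous part of $\nu$, we define
\begin{equation}\label{e.kappa}
W(y)=\E\big[\Phi_{xx}(y,X_y)^3\big],\qquad \kappa=\frac1{1440}\Big(\int_0^T\big(W\rho^2\big)^{1/5}\,\d y\Big)^5 .
\end{equation}
Since $W>0$, we have $\kappa=0$ exactly when $\nu$ is singular. The measures $\nu_d$ are the same for all minimizers in the definition of $P$ \cite{AC15b,CIM}. We let $\kappa_d$ be the constant \eqref{e.kappa} for this $\nu_d$ and the field $h_d$.

\begin{theorem}[Order of convergence]\label{t.multi}
We have
\[
\sum_d\lambda_d\kappa_d\le\liminf_{k\to\infty}k^4(P_k-P)\le\limsup_{k\to\infty}k^4(P_k-P)<+\infty .
\]
If every $\kappa_d$ vanishes, then $k^4(P_k-P)$ tends to zero.
\end{theorem}

For one species, the lower bound is sharp. No assumption on the shape of the Parisi measure is needed.

\begin{theorem}[Exact asymptotics]\label{t.one}
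If $D=1$, then $\lim_{k\to\infty}k^4(P_k-P)=\kappa_1$.
\end{theorem}

We next consider the ground state, for $D=1$. Let $T=\xi'(1)$, and let $\mathsf q:[0,T]\to[0,1]$ be the inverse of $\xi'$. Let $\cU$ be the set of integrable distribution functions $\zeta$ of measures $\nu$ on $[0,T)$; the mass of $\nu$ may be infinite. With $\Phi$ solving \eqref{e.pde} for $f=|\cdot|$, we set
\[
\cP^\infty(\zeta)=\Phi(0,h)-\frac12\int_0^T\zeta\,\mathsf q\,\d y .
\]
The infimum $P^\infty$ of $\cP^\infty$ over $\cU$ is the limit of $N^{-1}\E\max_\sigma(H_N(\sigma)+h\sum_i\sigma_i)$, and it is attained at a unique point \cite{AC17,CHL}. Let $\kappa^\infty$ be the constant \eqref{e.kappa} for this minimizer. Let $P^\infty_k$ be the infimum over the measures with at most $k$ atoms.

\begin{theorem}[Zero temperature]\label{t.zero}
The constant $\kappa^\infty$ is finite, and
\[
\lim_{k\to\infty}k^4(P_k^\infty-P^\infty)=\kappa^\infty.
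\]
\end{theorem}

The SK model is the case $D=1$, $\xi(q)=\beta^2q^2/2$. When $h=0$, the support of its Parisi measure contains an interval for every $\beta>1$ \cite{Lop}, and also at zero temperature \cite{HBC}. We use these two results only to see that the constant is not zero.

\begin{corollary}[The $k^{-4}$ law]\label{c.sk}
If $D=1$ and the support of the minimizer contains an interval, then the limit in Theorem~\ref{t.one}, respectively Theorem~\ref{t.zero}, is positive. In particular, for the SK model with $h=0$, we have $P_k-P\sim\kappa_1k^{-4}$ for every $\beta>1$, and $P_k^\infty-P^\infty\sim\kappa^\infty k^{-4}$, with $\kappa_1,\kappa^\infty\in(0,+\infty)$.
\end{corollary}

As an informal check, take $\tau=1-1/\beta$ small. The expected behavior is $\rho\simeq2$ and $W\simeq1$ on an interval of length about $\tau$. This gives $\kappa_1\simeq\tau^5/360$, the coefficient found in \cite{JK}.

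\bigskip
\noindent\textbf{Conjecture.} We expect $k^4(P_k-P)$ to converge for $D\ge2$ as well. The limit should in general exceed the lower bound of Theorem~\ref{t.multi}, since the same atoms must serve all species. We do not prove this, and we do not treat zero temperature for $D\ge2$.

\bigskip
\noindent\textbf{Proof ideas.} For $D\ge2$, monotone measures do not form a convex set, so minimality gives no evident comparison between two of them. The key idea of Chen, Issa and Mourrat \cite{CIM} is that the monotonicity constraint can be dropped without changing the infimum. The relaxed problem is convex, and its dual optimizer is the martingale $\alpha_y=\Phi_x(y,X_y)$. They use this to prove uniqueness and a dual formula. We use the same martingale as a certificate of optimality, and measure how much a competitor loses against it. This gives, for every $\mu$,
\begin{equation}\label{e.gap}
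\cP(\mu)-P=\frac12\int(\max_QG-G)\,\d\mu+\sum_d\lambda_d\cR_d,\qquad \cR_d\ge0,
\end{equation}
where $G$ is a potential that is maximal on the support of the minimizer.

The main work is to understand the remainder $\cR_d$. Let $\eta$ be the primitive of the difference between the two distribution functions. When $\eta$ is small and oscillates quickly, the remainder is close to $\frac12\int W\eta^2$. We are then left with approximating the convex function $\int_0^y\zeta$ in $L^2$ by a piecewise affine one, with knots in $\supp\nu$. A piece of length $\ell$ costs $W\rho^2\ell^5/1440$, and optimizing the lengths yields \eqref{e.kappa}. For the lower bound, we take the magnetization as the space variable, in which $\zeta$ becomes a source term. At zero temperature, we prove that $\zeta(y)\le A(T-y)^{-1/2}$, and then work on dyadic scales near $T$.

\bigskip
\noindent\textbf{Related works.} Strict convexity of the one-species functional is due to Auffinger and Chen \cite{AC15b}. Our identity \eqref{e.control} comes from their control representation; see also \cite{JT}. The dual martingale formula was introduced in \cite{Mou}. The Legendre transform of the Parisi PDE appears in \cite{CPS,EMS}. The Girsanov representation \eqref{e.density} and the regularity of the Parisi measure on intervals go back to \cite{AC15a}.

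For the SK model, the strict inequality $P_k^\infty>P^\infty$ was proved in \cite{ACZ}, without a rate. The closest quantitative results that we know concern upper large deviations. Aronow and Lopatto \cite{AL} show that forcing an atom of mass $s$ at the origin raises the minimum by an amount of order $s^5$, and Pei \cite{Pei} identifies the constant. That is the cost of one prescribed plateau of $\zeta$, whereas we optimize over a growing number of plateaus at arbitrary places. Estimates on the SK Parisi measure at low temperature are given in \cite{HBC}. Finally, the exponent $1/5$ and the number $720$ are classical in approximation with free knots \cite{McC}, and formulas such as \eqref{e.kappa} are familiar in quantization theory \cite{GL}.

\bigskip
\noindent\textbf{Organization of the paper.} Section~\ref{s.pde} collects facts about the Parisi PDE and defines the remainder. Sections~\ref{s.upper} and~\ref{s.lower} bound it from above and below. Section~\ref{s.relax} proves \eqref{e.gap}, and Section~\ref{s.atoms} builds the atomic approximations. Theorems~\ref{t.multi} and~\ref{t.one} are proved in Section~\ref{s.main}. Theorem~\ref{t.zero} and Corollary~\ref{c.sk} are proved in Section~\ref{s.zero}.

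\section{Properties of the Parisi PDE}\label{s.pde}

Fix $T>0$ and $h\in\R$. We call $f$ \emph{regular} if it is smooth, convex and $1$-Lipschitz, with bounded derivatives of every positive order. We consider \eqref{e.pde} with a measurable $\zeta\ge0$, in two cases. Either $f$ is regular and $\zeta$ is bounded, or $f=|\cdot|$ and $\zeta$ is integrable and locally bounded on $[0,T)$. A second coefficient is denoted by $\td\zeta$, with solution $\td\Phi$, and we write
\[
\delta=\td\zeta-\zeta,\qquad\eta(y)=\int_y^T\delta(r)\,\d r .
\]
The following facts are standard; see \cite{AC15a,JT,CHL,EMS}. They follow from the maximum principle and Duhamel's formula for $\Phi_x$.

\begin{enumerate}
\item[(P1)] The solution is convex and $1$-Lipschitz in $x$, and $|\td\Phi-\Phi|(y,x)\le\frac12\int_y^T|\delta|$.
\item[(P2)] If $f$ is regular, then the $x$-derivatives of $\Phi$ of every positive order are bounded and Lipschitz in $y$. The bounds depend only on $T$, $\sup\zeta$ and the bounds for $f$. If $f=|\cdot|$, the same holds on $[0,T']$ for $T'<T$, with bounds that depend only on $T$, $T'$ and the supremum of $\zeta$ on $[0,(T+T')/2]$. It\^o's formula applies to these functions.
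\item[(P3)] If $f$ is $\log\cosh$ or $|\cdot|$, then $\Phi$ is even in $x$, $\Phi-|x|$ is bounded, and $\Phi_{xx}>0$ for $y<T$. Hence $\Phi_x(y,\cdot)$ is a diffeomorphism from $\R$ onto $(-1,1)$ for $y<T$.
\end{enumerate}

With $X$ as in \eqref{e.X}, we set
\[
\alpha_y=\Phi_x(y,X_y),\qquad w_y=\Phi_{xx}(y,X_y),\qquad\Gamma(y)=\E\alpha_y^2,
\]
so that $W(y)=\E w_y^3$. It\^o's formula gives
\begin{equation}\label{e.ito}
\d\alpha_y=w_y\,\d B_y,\qquad\d w_y=-\zeta(y)w_y^2\,\d y+\Phi_{xxx}(y,X_y)\,\d B_y,\qquad\Gamma'(y)=\E w_y^2 .
\end{equation}
Suppose that $\zeta$ is the distribution function of $\nu$. The Girsanov density of $X$ on $[0,y]$ is $\exp\int_0^y\zeta(r)\,\d\Phi(r,h+B_r)$. Integrating by parts, we see that $X_y$ has the density
\begin{equation}\label{e.density}
p_h(y,x)=\frac{e^{-(x-h)^2/(2y)}}{\sqrt{2\pi y}}\;e^{\zeta(y)\Phi(y,x)}\;\E\exp\Big(-\int_{[0,y]}\Phi(r,b_r)\,\nu(\d r)\Big),
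\end{equation}
where $b$ is a Brownian bridge from $(0,h)$ to $(y,x)$. This density is positive and continuous on $(0,T)\times\R$.

Our main object is the remainder
\begin{equation}\label{e.R}
\cR(\td\zeta,\zeta)=\td\Phi(0,h)-\Phi(0,h)-\frac12\int_0^T\delta\,\Gamma\,\d y .
\end{equation}
We write $\|\cdot\|$ for the norm of $L^2([0,T])$.

\section{Upper bound on the remainder}\label{s.upper}

\begin{proposition}\label{p.upper}
Let $f$ be regular.
\begin{enumerate}
\item There is $C$, depending only on $T$, $\sup\zeta$, $\sup\td\zeta$ and the bounds for $f$, such that for every $h$,
\[
|\td\Phi(0,h)-\Phi(0,h)|\le C(|\eta(0)|+\|\eta\|),\qquad0\le\cR(\td\zeta,\zeta)\le C(|\eta(0)|+\|\eta\|)^2 .
\]
\item Let $\zeta$ and $(\zeta_k)$ be nondecreasing and uniformly bounded, and let $\eta_k(y)=\int_y^T(\zeta_k-\zeta)$. If $\eta_k(0)=0$ and $k^2\eta_k\to0$ weakly in $L^2$, then
\[
\cR(\zeta_k,\zeta)=\frac12\int_0^TW\eta_k^2\,\d y+o(k^{-4}).
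\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1.} We derive an exact formula for $\cR$. Let $\td X_y=X_y+\int_0^y\delta(r)\alpha_r\,\d r$, which has drift $\td\zeta\alpha$. By It\^o's formula,
\begin{align*}
\td\Phi(0,h)&=\E f(\td X_T)-\frac12\int_0^T\td\zeta\,\Gamma+\frac12\E\int_0^T\td\zeta\,\big(\td\Phi_x(y,\td X_y)-\alpha_y\big)^2\,\d y,\\
\Phi(0,h)&=\E f(X_T)-\frac12\int_0^T\zeta\,\Gamma .
\end{align*}
Since $\alpha$ is a martingale, $\E[\alpha_T(\td X_T-X_T)]=\int\delta\,\Gamma$. Therefore
\begin{multline}\label{e.control}
\cR=\E\big[f(\td X_T)-f(X_T)-f'(X_T)(\td X_T-X_T)\big]\\+\frac12\E\int_0^T\td\zeta\,\big(\td\Phi_x(y,\td X_y)-\alpha_y\big)^2\,\d y .
\end{multline}
An integration by parts shows that
\begin{equation}\label{e.M}
\td X_y-X_y=M_y-\eta(y)\alpha_y,\qquad M_y=\eta(0)\alpha_0+\int_0^y\eta(r)w_r\,\d B_r .
\end{equation}
Since $w$ is bounded, $\E M_y^4\le C(|\eta(0)|+\|\eta\|)^4$.

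\medskip\noindent\emph{Step 2.} We prove (1). Let $\mathsf b=\td\zeta(\td\Phi_x+\Phi_x)/2$ and $L=\partial_y+\frac12\partial_x^2+\mathsf b\,\partial_x$. Then $L(\td\Phi-\Phi)=-\frac12\delta\Phi_x^2$. The function $v=\td\Phi-\Phi-\frac12\eta\Phi_x^2$ thus vanishes at time $T$ and solves
\[
Lv=-\eta F,\qquad F=\tfrac12L(\Phi_x^2)=\tfrac12\Phi_{xx}^2+(\mathsf b-\zeta\Phi_x)\Phi_x\Phi_{xx}.
\]
If $Y$ is the diffusion with drift $\mathsf b$ started from $x$ at time $y$, we get
\begin{equation}\label{e.v}
v(y,x)=\int_y^T\eta(r)\,\E F(r,Y_r)\,\d r .
\end{equation}
The functions $\mathsf b$ and $F$ have bounded $x$-derivatives. Differentiating the flow of $Y$ gives $|v|+|v_x|+|v_{xx}|\le C\|\eta\|$, and the first bound in (1) follows. Next, $\td\Phi_x=\Phi_x+\eta\Phi_x\Phi_{xx}+v_x$. We expand this around $X_y$ using \eqref{e.M}. The two terms $\pm\eta\alpha w$ cancel, and
\begin{equation}\label{e.taylor}
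\td\Phi_x(y,\td X_y)-\alpha_y=w_yM_y+v_x(y,X_y)+O\big(M_y^2+\eta(y)^2+\|\eta\|^2\big).
\end{equation}
The left side is also $O(|M_y|+|\eta(y)|+\|\eta\|)$. Inserting this last bound in \eqref{e.control} completes the proof of (1).

\medskip\noindent\emph{Step 3.} We prove (2), with $\td\zeta=\zeta_k$. We have $\|\eta_k\|=O(k^{-2})$. The functions $\eta_k$ are uniformly Lipschitz, so they tend to zero uniformly. Since $y\mapsto\int_y^T\zeta_k$ is concave, $\zeta_k\to\zeta$ almost everywhere and in $L^2$. By (P1) and (P2), it follows that $\mathsf b-\zeta\Phi_x\to0$ in $L^2([0,T];L^\infty(\R))$.

For fixed $(y,x)$, the function $r\mapsto\E F(r,Y_r)$ therefore converges strongly in $L^2$. By \eqref{e.v} and weak convergence, $k^2v\to0$ pointwise. The bound on $v_{xx}$ then gives $k^2v_x\to0$ pointwise and boundedly. The error term in \eqref{e.taylor} is $o(k^{-2})$ in $L^2(\d y\otimes\mathbb P)$, and $\E M_y^2=O(k^{-4})$ uniformly in $y$. Hence \eqref{e.control} becomes
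\[
\cR(\zeta_k,\zeta)=\frac12\E[w_TM_T^2]+\frac12\int_0^T\zeta\,\E[w_y^2M_y^2]\,\d y+o(k^{-4}).
\]
By \eqref{e.ito} and It\^o's formula for $wM^2$, the two main terms add up to
\[
\frac12\int_0^TW\eta_k^2\,\d y+\int_0^T\eta_k(y)\,\E\big[M_yw_y\Phi_{xxx}(y,X_y)\big]\,\d y .
\]
For each $y$, the last expectation is a linear functional of $\eta_k\in L^2$, with norm bounded uniformly in $y$. It is thus $o(k^{-2})$ pointwise and $O(k^{-2})$ uniformly. The last integral is therefore $o(k^{-4})$.
\end{proof}

\section{Lower bound on the remainder}\label{s.lower}

In this section, $f$ is $\log\cosh$ or $|\cdot|$, and $\zeta$ is the distribution function of a measure $\nu$. The constant $\kappa$ in \eqref{e.kappa} may be infinite at this stage.

\begin{proposition}\label{p.lower}
If each $\zeta_k$ is a nonnegative step function with at most $k$ jumps, then $\liminf_{k\to\infty}k^4\,\cR(\zeta_k,\zeta)\ge\kappa$.
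\end{proposition}

We first change variables. For $y<T$ and $a\in(-1,1)$, let $\Lambda(y,a)=\sup_x\{ax-\Phi(y,x)\}$. Let $V(y,a)$ be the value of $\Phi_{xx}(y,x)$ at the point where $\Phi_x(y,x)=a$. By (P3), $\Lambda$ is bounded, and $V$ is positive and continuous. We have $w_y=V(y,\alpha_y)$ and
\begin{equation}\label{e.Lambda}
\Lambda_{aa}=1/V,\qquad\partial_y\Lambda=\tfrac12(V+\zeta a^2).
\end{equation}
In the sense of distributions, it follows that
\begin{equation}\label{e.source}
\partial_y(1/V)=\tfrac12V_{aa}+\zeta(y).
\end{equation}
By \eqref{e.density}, the variable $\alpha_y$ has a density $\pi(y,a)$ that is positive and continuous on $(0,T)\times(-1,1)$. We define $\td\Lambda$ and $\td V$ from $\td\Phi$ in the same way.

\begin{lemma}\label{l.cert}
We have
\[
\cR(\td\zeta,\zeta)\ge\frac12\int_0^T\!\!\int_{-1}^1\frac{(\td V-V)^2}{\td V}\,\pi\,\d a\,\d y .
\]
\end{lemma}

\begin{proof}
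Let $T'<T$. By \eqref{e.ito} and \eqref{e.Lambda},
\[
\E\td\Lambda(T',\alpha_{T'})-\td\Lambda(0,\alpha_0)=\frac12\E\int_0^{T'}\Big(\td V+\frac{V^2}{\td V}+\td\zeta\alpha_y^2\Big)\d y,
\]
where $V$ and $\td V$ are evaluated at $(y,\alpha_y)$. Localization is harmless here, because $\td\Lambda$ is bounded and the drift is nonnegative. Subtracting the same identity for $\td\zeta=\zeta$ gives
\[
(\Lambda-\td\Lambda)(0,\alpha_0)=\E(\Lambda-\td\Lambda)(T',\alpha_{T'})+\frac12\E\int_0^{T'}\Big(\frac{(\td V-V)^2}{\td V}+\delta\alpha_y^2\Big)\d y .
\]
The left side is at most $\td\Phi(0,h)-\Phi(0,h)$. Indeed, $\Phi(0,h)=h\alpha_0-\Lambda(0,\alpha_0)$ and $\td\Phi(0,h)\ge h\alpha_0-\td\Lambda(0,\alpha_0)$. By (P1), the first term on the right tends to zero as $T'\to T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.lower}]
Write $\cR_k=\cR(\zeta_k,\zeta)$, and $V_k$ for the corresponding function $\td V$. We pass to a subsequence realizing the lower limit, and may assume that $\cR_k=O(k^{-4})$. Fix a compact interval $J\subset(0,T)$ and constants $\ep,A>0$.

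\medskip\noindent\emph{Step 1.} We bound $\zeta_k-\zeta$ against test functions. The function $\pi V^3/W$ is continuous, with integral one in $a$. Truncating, smoothing and normalizing it, we obtain a smooth $\psi$ on $J\times(-1,1)$, supported in $J\times J'$ for a compact $J'\subset(-1,1)$, such that
\[
\int\psi(y,a)\,\d a=1,\qquad\int\frac{\psi^2}{\pi V^3}(y,a)\,\d a\le\frac{1+\ep}{W(y)}\qquad(y\in J).
\]
On $J\times J'$, the functions $V$ and $\pi$ are bounded above and below, so that $V_k+1/V_k\le C(1+(V_k-V)^2/V_k)$. Lemma~\ref{l.cert} and the Cauchy--Schwarz inequality give
\begin{equation}\label{e.L1}
\iint_{J\times J'}\Big(|V_k-V|+\Big|\frac1{V_k}-\frac1V\Big|\Big)\le C\sqrt{\cR_k}.
\end{equation}
Let $\Theta$ be Lipschitz and supported in $J$. We test the difference of the two equations \eqref{e.source} against $\Theta\psi$. By \eqref{e.L1},
\[
\int(\zeta_k-\zeta)\Theta\le\iint\frac{|V_k-V|}{V_kV}\,|\Theta'\psi|+C\|\Theta\|_\infty\sqrt{\cR_k}.
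\]
By Lemma~\ref{l.cert}, the double integral is at most $(2\cR_k)^{1/2}(\iint\Theta'^2\psi^2/(\pi V^2V_k))^{1/2}$. Replacing $1/V_k$ by $1/V$ with the help of \eqref{e.L1}, we arrive at
\begin{multline}\label{e.test}
\int(\zeta_k-\zeta)\Theta\le(2\cR_k)^{1/2}\Big((1+\ep)\int\frac{\Theta'^2}W+C\|\Theta'\|_\infty^2\sqrt{\cR_k}\Big)^{1/2}\\+C\|\Theta\|_\infty\sqrt{\cR_k}.
\end{multline}

\medskip\noindent\emph{Step 2.} We choose a test function that is orthogonal to $\zeta_k$. Split $J$ into $n_k\le(1+\ep T)k+2$ intervals $I$, of lengths $\ell_I\le1/(\ep k)$, such that $\zeta_k$ is constant in the interior of each. For $I=[y_1,y_2]$, let
\[
\varphi_I(y)=30\,\ell_I^{-5}(y-y_1)^2(y_2-y)^2\,\mathbf 1_I(y).
\]
Then $\int\varphi_I=1$ and $\int(\varphi_I'')^2=720\,\ell_I^{-5}$, while $\int(\zeta_k-\zeta)\varphi_I'=\int\varphi_I\,\d\nu$. We set $\rho_I=\min(A,\int\varphi_I\,\d\nu)$, $W_I=\min_IW$, and
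\[
\Theta=\sum_IW_I\rho_I\ell_I^5\,\varphi_I',\qquad E_k=\sum_IW_I\rho_I^2\ell_I^5 .
\]
We have $\|\Theta\|_\infty=O(k^{-3})$ and $\|\Theta'\|_\infty=O(k^{-2})$. Moreover, $\int(\zeta_k-\zeta)\Theta\ge E_k$ and $\int\Theta'^2/W\le720E_k$. Thus \eqref{e.test} yields
\begin{equation}\label{e.Ek}
E_k\le(2\cR_k)^{1/2}\big(720(1+\ep)E_k+o(k^{-4})\big)^{1/2}+o(k^{-4}).
\end{equation}

\medskip\noindent\emph{Step 3.} We conclude. By H\"older's inequality, $n_k^4E_k\ge(\sum_I\ell_I(W_I\rho_I^2)^{1/5})^5$. For almost every $y\in J$, the number $\rho_I$ attached to the interval containing $y$ tends to $\min(A,\rho(y))$. The last sum therefore tends to
\[
\mathcal I=\int_J\big(W\min(A,\rho)^2\big)^{1/5}.
\]
If $\mathcal I>0$, then \eqref{e.Ek} gives
\[
\liminf_{k\to\infty}k^4\cR_k\ge\frac{\mathcal I^5}{1440(1+\ep)(1+\ep T)^4},
\]
and this is trivial if $\mathcal I=0$. We let $\ep\to0$, $A\to\infty$ and $J\uparrow(0,T)$.
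\end{proof}

\section{Relaxation of the monotonicity constraint}\label{s.relax}

We return to $D$ species. Given a probability measure $\mu$ on $Q$, let $\zeta_d$ and $\Gamma_d$ be the functions attached to $\nu_d$ and $h_d$. For $y\in\prod_d[0,T_d]$ and $q\in Q$, we set
\[
\chi(y)=\sum_d\lambda_d\int_0^{y_d}\Gamma_d,\qquad G(q)=\chi(\nabla\xi(q))-\theta(q).
\]
By \eqref{e.R} and an integration by parts, every probability measure $\td\mu$ on $Q$ satisfies
\begin{equation}\label{e.expand}
\cP(\td\mu)-\cP(\mu)=-\frac12\int G\,\d(\td\mu-\mu)+\sum_d\lambda_d\cR(\td\zeta_d,\zeta_d).
\end{equation}
The next statement is the form of the main result of \cite{CIM} that we need. We include a proof. It follows the strategy of \cite{CIM}, but a rearrangement replaces their Hamilton--Jacobi argument, which is designed for a more general enriched model.

\begin{proposition}\label{p.relax}
There is a monotone measure $\bar\mu$ whose potential $G$ attains its maximum over $Q$ at every point of $\supp\bar\mu$. This measure minimizes $\cP$ among all probability measures on $Q$, and \eqref{e.gap} holds.
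\end{proposition}

\begin{proof}
By (P1), $\cP$ is weakly continuous. Let $\mu$ minimize it among all probability measures on $Q$, and let $S$ be the maximum of its potential $G$. We apply \eqref{e.expand} with $\td\mu=(1-t)\mu+t\delta_q$. The remainders are $O(t^2)$ by Proposition~\ref{p.upper}, so $G(q)\le\int G\,\d\mu$ for every $q$. Hence $G=S$ on $\supp\mu$.

By \eqref{e.ito}, $\chi$ is strictly convex, and $\nabla\chi$ takes values in $Q$. For $p\in Q$, let $\chi^*(p)=\max_y\{p\cdot y-\chi(y)\}$. The maximizer is unique and has the form $Y(p)=(Y_d(p_d))_{d\le D}$. Let $G^*=\xi-\chi^*$. Choosing $y=\nabla\xi(p)$ shows that
\begin{equation}\label{e.JG}
G^*(p)\le G(p),\quad\text{with equality if and only if }\nabla\xi(p)=Y(p).
\end{equation}
Conversely, let $q\in Q$ and $p=\nabla\chi(\nabla\xi(q))$. Then $Y(p)=\nabla\xi(q)$, and
\[
G^*(p)-G(q)=\xi(p)-\xi(q)-\nabla\xi(q)\cdot(p-q)\ge0 .
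\]
Thus $\max G^*=S$. The image $\mu'$ of $\mu$ under the map $q\mapsto p$ is carried by $\{G^*=S\}$, and $\nu_d$ is the image of its $d$-th marginal under $Y_d$.

Let $\bar\mu$ be the monotone measure with the same marginals as $\mu'$. The mixed second derivatives of $\xi$ are nonnegative on $Q$, so $\int\xi\,\d\bar\mu\ge\int\xi\,\d\mu'$ by the rearrangement inequality for supermodular functions \cite{Tch}. Since $\chi^*$ is a sum of functions of one variable, $\int G^*\,\d\bar\mu\ge\int G^*\,\d\mu'=S$. Hence $\bar\mu$ is carried by $\{G^*=S\}$. On this set, \eqref{e.JG} gives $G=S$ and $\nabla\xi=Y$. It follows that $\bar\mu$ has the same measures $\nu_d$ as $\mu$, and hence the same potential. The remaining claims follow from \eqref{e.expand} and $\cR\ge0$.
\end{proof}

By Lemma~\ref{l.cert} and \eqref{e.source}, the remainder vanishes only if $\td\zeta=\zeta$. So \eqref{e.gap} also recovers the uniqueness of the measures $\nu_d$.

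\section{Approximation by atomic measures}\label{s.atoms}

For a signed measure $\nu$ on $[0,T]$, let $\Psi_\nu(y)=\int(y-z)_+\,\nu(\d z)$. If $\nu$ and $\td\nu$ have the same mass and the same first moment, then $\eta=\Psi_\nu-\Psi_{\td\nu}$. In that case $\eta$ vanishes at both ends of $[0,T]$, and outside any interval that carries both measures.

\begin{lemma}[Coarse approximation]\label{l.coarse}
Let $\mathsf y:(0,m)\to\prod_d[0,T_d]$ have nondecreasing coordinates, let $\tau=\sum_d\mathsf y_d$, and let $g$ be bounded and measurable on $(0,m)$. For every $n$, there is a measure $\varpi$ on $(0,m)$, with at most $(D+2)(2n+1)$ atoms, that gives the same integrals as the Lebesgue measure to $1$, $\mathsf y$ and $g$, and has the following property. For each $d$, the function $\eta_d$ associated with the images of these two measures under $\mathsf y_d$ satisfies
\[
\|\eta_d\|^2\le Cn^{-4}\ep_n,\qquad\ep_n\le m,\qquad\lim_{n\to\infty}\ep_n=\int_0^m\min(1,\tau').
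\]
Here $C$ depends only on upper bounds for $m$ and $\sum_dT_d$.
\end{lemma}

\begin{proof}
Removing at most $2n$ points, we split $(0,m)$ into open intervals of lengths $m_j\le m/n$, on which the oscillation of $\tau$ is $\ell_j\le\sum_dT_d/n$. By Carath\'eodory's theorem, the Lebesgue measure on each interval can be replaced by $D+2$ atoms in that interval without changing the integrals of $1$, $\mathsf y$ and $g$. The contribution of the $j$-th interval to $\eta_d$ is bounded by $m_j\ell_j$, and is supported in an interval of length at most $\ell_j$. These supports do not overlap. Hence
\[
\|\eta_d\|^2\le\sum_jm_j^2\ell_j^3\le Cn^{-4}\ep_n,\qquad\ep_n=\sum_jm_j\min(1,\ell_j/m_j).
\]
For almost every $u$, the ratio $\ell_j/m_j$ of the interval containing $u$ tends to $\tau'(u)$. We conclude by dominated convergence.
\end{proof}

\begin{lemma}[Sharp approximation]\label{l.sharp}
Let $\nu$ be a finite measure on $[0,T]$ with support $K$, let $W$ be positive and continuous on $[0,T]$, and let $\mathcal I=\int_0^T(W\rho^2)^{1/5}$. For large $k$, there are measures $\nu_k$ on $K$ with at most $k$ atoms, and with the same mass and first moment as $\nu$, such that $\eta_k=\Psi_\nu-\Psi_{\nu_k}$ satisfies
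\[
k^2\eta_k\to0\ \text{ weakly in }L^2,\qquad\limsup_{k\to\infty}k^4\int_0^TW\eta_k^2\le\frac{\mathcal I^5}{720}.
\]
\end{lemma}

\begin{proof}
We may assume that $K$ is infinite. Fix $\ep\in(0,1/2)$ and consider the measure
\[
\omega=(W\rho^2)^{1/5}\,\d y+\ep(\d y+\nu)
\]
on $[0,T]$. Its mass is $|\omega|=\mathcal I+O(\ep)$, and its absolutely continuous part has the density $c=(W\rho^2)^{1/5}+\ep(1+\rho)$. A \emph{gap} is a connected component of $[0,T]\setminus K$.

\medskip\noindent\emph{Step 1.} We choose knots in $K$. Let $n\ge1$ and $y_0=\min K$. Given $y_j<\max K$, let
\[
y_j^+=\sup\{y\le T:\omega((y_j,y))\le1/n\}.
\]
Let $y_{j+1}$ be the largest point of $K$ in $(y_j,y_j^+]$ if there is one, and the first point of $K$ after $y_j$ otherwise. On a gap, $\omega=\ep\,\d y$. Therefore $\omega((y_j,y_{j+1}])\ge(1-\ep)/n$, unless $y_{j+1}=\max K$ or $y_{j+1}$ is the left end of a gap longer than $1/n$. There are only $o(n)$ such gaps. The number of knots is thus at most $n|\omega|/(1-\ep)+o(n)$.

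For a signed measure on $K$, let $S_n$ split the mass at each point between the two neighboring knots, preserving the first moment. This replaces $\Psi$ by its affine interpolation between the knots. We set $e_n=\Psi_{S_n\nu}-\Psi_\nu\ge0$. Each cell $(y_j,y_{j+1})$ either is a gap, on which $e_n=0$, or has length and $\nu$-mass at most $1/(\ep n)$. Hence $n^2e_n\le\ep^{-2}$.

\medskip\noindent\emph{Step 2.} We compute the limit of $n^2e_n$. A point of a gap eventually satisfies $e_n=0$ on its whole cell. Now let $y\in(0,T)$ be a density point of $K$ that is never a knot, and is a Lebesgue point of the measures $\nu$ and $\omega$. Let $(y_j,y_{j+1})$ be its cell. For large $n$, we have $\omega((y_j,y_j^+))\le1/n\le\omega((y_j,y_j^+])$, so that $y_j^+-y_j\sim1/(nc(y))$. The interval $(y_{j+1},y_j^+]$ misses $K$, so its length is $o(1/n)$. The cell therefore has length $(1+o(1))/(nc(y))$, and uniformly over $z$ in the cell,
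\[
e_n(z)=\tfrac12\rho(y)(z-y_j)(y_{j+1}-z)+o(n^{-2}).
\]
Thus the cell averages of $n^2e_n$ and $n^4e_n^2$ converge, almost everywhere and boundedly, to $\bar e=\rho/(12c^2)$ and to $\rho^2/(120c^4)$. The cells on which $e_n\not\equiv0$ shrink uniformly. It follows that $n^2e_n\to\bar e$ weakly in $L^2$, and that
\begin{equation}\label{e.720}
\lim_{n\to\infty}\int W(n^2e_n-\bar e)^2=\Big(\frac1{120}-\frac1{144}\Big)\int\frac{W\rho^2}{c^4}\le\frac{\mathcal I}{720}.
\end{equation}

\medskip\noindent\emph{Step 3.} We remove the offset $\bar e$ by reweighting $\nu$. Let $\mathcal B$ be the space of functions $\Psi_{g\nu}$, where $g$ is bounded and $\int g\,\d\nu=\int zg(z)\,\nu(\d z)=0$. Suppose that $\varphi\in L^2$ is orthogonal to $\mathcal B$. Then $z\mapsto\int_0^T(y-z)_+\varphi(y)\,\d y$ agrees with an affine function $\nu$-almost everywhere, and hence on $K$. Its second derivative $\varphi$ therefore vanishes almost everywhere on $K$. Since $\bar e$ vanishes off $K$, it is orthogonal to $\varphi$. So $\bar e$ lies in the closure of $\mathcal B$, and we can fix $g$ as above with $\|\Psi_{g\nu}-\bar e\|\le\ep$.

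Let $n=\lfloor(1-2\ep)k/|\omega|\rfloor$ and $\nu_k=S_n((1-n^{-2}g)\nu)$. For large $k$, this is a nonnegative measure on $K$ with at most $k$ atoms, and it has the required mass and first moment. Since $|\Psi_{S_n(g\nu)}-\Psi_{g\nu}|\le\|g\|_\infty e_n$, we have
\[
-n^2\eta_k=(n^2e_n-\bar e)+(\bar e-\Psi_{g\nu})+o(1)
\]
uniformly. Hence $k^2\eta_k$ converges weakly to a function of norm $O(\ep)$. By \eqref{e.720}, we also have $\limsup_kk^4\int W\eta_k^2\le\mathcal I^5/720+O(\ep)$. The weak topology is metrizable on bounded sets, so we can conclude by letting $\ep\to0$ slowly with $k$.
\end{proof}

\section{Proofs of the main results at positive temperature}\label{s.main}

Throughout this section, $\bar\mu$ is the measure of Proposition~\ref{p.relax}.

\begin{proof}[Proof of Theorem~\ref{t.multi}]
If $\mu$ has at most $k$ atoms, then so do its images under the maps $\partial_d\xi$. The lower bound thus follows from \eqref{e.gap} and Proposition~\ref{p.lower}.

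For the upper bound, write $\bar\mu$ as the image of the uniform law under a nondecreasing map $u\mapsto q(u)\in\supp\bar\mu$. We apply Lemma~\ref{l.coarse} with $\mathsf y=\nabla\xi\circ q$, $g=0$, and $n$ the largest integer with $(D+2)(2n+1)\le k$. The image of $\varpi$ under $q$ is monotone, has at most $k$ atoms, and is carried by $\supp\bar\mu$. The first term in \eqref{e.gap} vanishes for this measure. By Proposition~\ref{p.upper},
\[
P_k-P\le Ck^{-4}\ep_n .
\]
Suppose finally that every $\kappa_d$ vanishes. Each $\mathsf y_d$ is then the quantile function of a singular measure, so its derivative vanishes almost everywhere. Hence $\tau'=0$ almost everywhere, and $\ep_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.one}]
Only the upper bound remains. The map $\xi'$ is a homeomorphism from $[0,1]$ onto $[0,T_1]$. The measures given by Lemma~\ref{l.sharp} for $\nu_1$ therefore come from measures on $\supp\bar\mu$ with at most $k$ atoms. By \eqref{e.gap} and part (2) of Proposition~\ref{p.upper},
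\[
\limsup_{k\to\infty}k^4(P_k-P)\le\frac12\cdot\frac{\mathcal I^5}{720}=\kappa_1 .\qedhere
\]
\end{proof}

\section{The ground-state energy}\label{s.zero}

We now take $D=1$ and $f=|\cdot|$. For $\zeta\in\cU$, let $g(y)=\int_y^T(\Gamma-\mathsf q)$. The analogue of \eqref{e.expand} is
\begin{equation}\label{e.expand0}
\cP^\infty(\td\zeta)-\cP^\infty(\zeta)=\frac12\int g\,\d(\td\nu-\nu)+\cR(\td\zeta,\zeta).
\end{equation}
The new difficulty is that $\zeta$ and the derivatives of $\Phi$ may blow up at time $T$. The first lemma shows that $\zeta$ respects the parabolic scaling there.

\begin{lemma}\label{l.apriori}
Let $\zeta$ minimize $\cP^\infty$. Then $g\ge0$, and $g=0$ on $\supp\nu$. Moreover, there is $A$ such that $\zeta(y)\le A(T-y)^{-1/2}$ for every $y<T$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We derive the optimality conditions. Let $\delta$ be $\mathbf 1_{[y,T)}$ or $-\zeta$, so that $\zeta+t\delta\in\cU$ for $t\in(0,1)$. By (P1), deleting the part of $\delta$ on $[T',T)$ changes $\cR(\zeta+t\delta,\zeta)$ by at most $t\int_{T'}^T|\delta|$. After this deletion, Proposition~\ref{p.upper} applies with the regular terminal condition $\Phi(T',\cdot)$, and gives a remainder $O(t^2)$. Hence $\cR(\zeta+t\delta,\zeta)=o(t)$. By \eqref{e.expand0}, we get $g\ge0$ and $\int g\,\d\nu\le0$, which is the first claim.

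Since $g\ge0$ near $T$, we have $\Gamma(T-)=1$. The function $g$ is $C^2$ on $(0,T)$ and is minimal on $\supp\nu$. Therefore
\begin{equation}\label{e.contact}
\Gamma(y)=\mathsf q(y),\qquad\E w_y^2\le1/\xi''(\mathsf q(y))\qquad\text{for }y\in\supp\nu\cap(0,T).
\end{equation}

\medskip\noindent\emph{Step 2.} Fix $y\in[T/2,T)$ and let $m=\zeta(y)$. We write $\E_0$ for the expectation when the diffusion \eqref{e.X}, with the same $\Phi$, starts from $0$. We show that
\begin{equation}\label{e.12}
m^2\,\E_0[1-\alpha_y^2]\le12\,\E_0w_y^2 .
\end{equation}
For the diffusion started from $h$ and $T'\in(y,T)$, \eqref{e.ito} gives
\[
w_y\ge\E\Big[\int_y^{T'}\zeta w_r^2\,\d r\,\Big|\,X_y\Big]\ge m\big(\E[\alpha_{T'}^2\mid X_y]-\alpha_y^2\big).
\]
We let $T'\to T$ and use $\Gamma(T-)=1$. Since $X_y$ has a positive density, we obtain
\begin{equation}\label{e.wlower}
\Phi_{xx}(y,x)\ge m\big(1-\Phi_x(y,x)^2\big)\qquad\text{for every }x\in\R .
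\end{equation}
By \eqref{e.density}, $p_0(y,x)=e^{m\Phi(y,x)}\phi(x)$, where $\phi$ is even and has Gaussian decay. The bridge from $(0,0)$ to $(y,x)$ is a centered bridge plus $xr/y$, and $\Phi$ is convex in $x$. So $\phi$ is log-concave by Pr\'ekopa's theorem \cite{Pre}, and is therefore nonincreasing on $\R_+$. At time $y$, the function $F=\Phi_x(1-\Phi_x^2)e^{m\Phi}$ is nonnegative on $\R_+$ and vanishes at $x=0$. Hence $\int_0^\infty F_x\phi\ge0$. Together with \eqref{e.wlower}, this gives
\[
0\le\E_0\big[w_y(1-3\alpha_y^2)+m\alpha_y^2(1-\alpha_y^2)\big]\le\E_0\big[w_y(1-2\alpha_y^2)\big].
\]
It follows that $\E_0w_y\le4\E_0[w_y\mathbf 1_{\alpha_y^2<2/3}]$. On the last event, $w_y\ge m/3$ by \eqref{e.wlower}. Thus $m\E_0w_y\le12\E_0w_y^2$, and another use of \eqref{e.wlower} proves \eqref{e.12}.

\medskip\noindent\emph{Step 3.} We restore the field. Moving the starting point from $0$ to $h$ shifts the bridge in \eqref{e.density} by at most $|h|$. Since $\Phi$ is $1$-Lipschitz,
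\[
C^{-1}\le\frac{p_h(T/2,x)+p_h(T/2,-x)}{p_0(T/2,x)}\le Ce^{C|x|}.
\]
The drift is odd, so $|X|$ is a continuous strong Markov process. It is stochastically monotone, as one sees by merging two copies when they meet. The functions $\Phi_{xx}^2$ and $1-\Phi_x^2$ are even in $x$, and the second decreases with $|x|$. The lower bound on the ratio gives $\E_0w_y^2\le C\E w_y^2$. The upper bound and Chebyshev's association inequality for functions of $|X_{T/2}|$ give
\[
\E[1-\alpha_y^2]\le C\,\E_0\big[e^{C|X_{T/2}|}\big]\,\E_0[1-\alpha_y^2].
\]
Hence $\zeta(y)^2(1-\Gamma(y))\le C\E w_y^2$, with $C$ independent of $y\in[T/2,T)$.

If $y\in\supp\nu$, then \eqref{e.contact} and $1-\mathsf q(y)\ge(T-y)/\xi''(1)$ give $\zeta(y)^2(T-y)\le C$. This extends to all $y<T$, because $\zeta$ is bounded on $[0,T/2]$ and is constant between points of the support.
\end{proof}

The second lemma discretizes one dyadic scale. It does not require $\zeta$ to be a minimizer, so it can be applied repeatedly.

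\begin{lemma}\label{l.block}
Let $0<s\le T/2$, and let $\zeta\in\cU$ satisfy $\zeta(y)\le A(T-y)^{-1/2}$ for $y\ge T-s$. For every $n\ge1$, the restriction of $\nu$ to $(T-2s,T-s]$ can be replaced by a measure on the same interval, with the same mass and at most $9n$ atoms, in such a way that
\[
\cP^\infty(\td\zeta)\le\cP^\infty(\zeta)+C\sqrt s\,n^{-4}.
\]
The constant $C$ depends only on $A$.
\end{lemma}

\begin{proof}
Let $y_0=T-2s$. The function $s^{-1/2}\Phi(y_0+sy,\sqrt s\,x)$ solves \eqref{e.pde} on $[0,2)$, with the coefficient $\sqrt s\,\zeta(y_0+sy)$ and the terminal condition $|\cdot|$. This coefficient is at most $A$ on $[0,1]$, and at most $\sqrt2A$ on $[0,3/2]$. By (P2), the rescaled solution at time $1$ is regular, with bounds that depend only on $A$.

We apply Lemma~\ref{l.coarse} to the quantile function of the rescaled piece of $\nu$, and require that the integral of $g$ be preserved. The first term in \eqref{e.expand0} then vanishes, and the rescaled function $\eta$ has norm at most $Cn^{-2}$. Let $u=\td\Phi-\Phi$. Part (1) of Proposition~\ref{p.upper}, scaled back, gives for every $x$
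\[
|u(y_0,x)|\le C\sqrt s\,n^{-2},\qquad u(y_0,x)\le\frac12\int_{y_0}^{T-s}\delta(y)\,\E[\alpha_y^2\mid X_{y_0}=x]\,\d y+C\sqrt s\,n^{-4}.
\]
On $[0,y_0]$, we have $\partial_yu+\frac12u_{xx}+\zeta\Phi_xu_x+\frac12\zeta u_x^2=0$ and $\zeta\le m:=A/\sqrt s$. Thus $e^{mu(y,X_y)}$ is a submartingale there. By Hoeffding's lemma,
\[
u(0,h)\le\frac1m\log\E e^{mu(y_0,X_{y_0})}\le\E u(y_0,X_{y_0})+\frac m2\|u(y_0,\cdot)\|_\infty^2 .
\]
Combining the last two displays gives $\cR(\td\zeta,\zeta)\le C\sqrt s\,n^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.zero}]
Let $\zeta$ be the minimizer. By \eqref{e.expand0} and Lemma~\ref{l.apriori}, we have $\cP^\infty(\td\zeta)-P^\infty\ge\cR(\td\zeta,\zeta)$ for every $\td\zeta\in\cU$. Proposition~\ref{p.lower} then gives $\liminf_kk^4(P_k^\infty-P^\infty)\ge\kappa^\infty$.

For the upper bound, fix $s_0\in(0,T)$ and let $s_j=2^{-j}s_0$. Let $\kappa(s_0)$ be the constant \eqref{e.kappa} with the integral restricted to $[0,T-s_0]$. It is finite, and at most $\kappa^\infty$. We modify $\nu$ in three stages.

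First, we replace its restriction to $[0,T-s_0]$ by the measure with $k$ atoms from Lemma~\ref{l.sharp}. These atoms lie in $\supp\nu$, where $g=0$. Part (2) of Proposition~\ref{p.upper}, with the terminal condition $\Phi(T-s_0,\cdot)$, shows that $\cP^\infty$ increases by at most $(\kappa(s_0)+o(1))k^{-4}$.

Second, let $j_k$ be the first index with $s_{j_k}\le k^{-10}$. For $j=1,\dots,j_k$ in this order, we apply Lemma~\ref{l.block} with $s=s_j$ and $n=\lceil ks_j^{1/10}\rceil$. Its hypothesis holds by Lemma~\ref{l.apriori}, since the earlier changes preserve $\zeta$ on $[T-s_j,T)$. This stage uses at most $Cks_0^{1/10}+C\log k$ atoms, and costs at most
\[
C\sum_{j\ge1}s_j^{1/2}\big(ks_j^{1/10}\big)^{-4}\le Cs_0^{1/10}k^{-4}.
\]

Third, we delete the mass on $(T-s_{j_k},T)$. By (P1), this costs at most $\int_{T-s_{j_k}}^T\zeta=O(k^{-5})$.

Since $P_k^\infty$ is nonincreasing in $k$, we conclude that
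\[
\limsup_{k\to\infty}k^4(P_k^\infty-P^\infty)\le\big(1+Cs_0^{1/10}\big)^4\big(\kappa(s_0)+Cs_0^{1/10}\big),
\]
with $C$ independent of $s_0$. The right side is finite, so $\kappa^\infty$ is finite by the lower bound. Letting $s_0\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.sk}]
Let $J\subset(0,T)$ be an open interval contained in $\supp\nu$. Then $\Gamma=\mathsf q$ on $J$. At zero temperature this is \eqref{e.contact}. At positive temperature it holds because $G\circ\mathsf q$ is constant on $J$ and has derivative $\Gamma-\mathsf q$. By \eqref{e.ito}, almost everywhere on $J$,
\[
\mathsf q''(y)=\Gamma''(y)=\E\big[\Phi_{xxx}(y,X_y)^2\big]-2\zeta(y)W(y).
\]
The expectation and $W$ are locally Lipschitz by It\^o's formula, and $W>0$. So $\zeta$ is locally Lipschitz on $J$. The restriction of $\nu$ to $J$ is therefore absolutely continuous. It is not zero, so the constant \eqref{e.kappa} is positive. For the SK model, such an interval exists by \cite{Lop} when $\beta>1$, and by \cite{HBC} at zero temperature.
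\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AL} P. M. Aronow and P. Lopatto. Quantitative Parisi formulas and fluctuations in the Sherrington--Kirkpatrick model. arXiv:2609.09103, 2026.

\bibitem{ABMM} T. Aspelmeier, A. Billoire, E. Marinari, and M. A. Moore. Finite-size corrections in the Sherrington--Kirkpatrick model. \emph{J. Phys. A}, 41:324008, 2008.

\bibitem{AC15a} A. Auffinger and W.-K. Chen. On properties of Parisi measures. \emph{Probab. Theory Related Fields}, 161:817--850, 2015.

\bibitem{AC15b} A. Auffinger and W.-K. Chen. The Parisi formula has a unique minimizer. \emph{Comm. Math. Phys.}, 335:1429--1444, 2015.

\bibitem{AC17} A. Auffinger and W.-K. Chen. Parisi formula for the ground state energy in the mixed $p$-spin model. \emph{Ann. Probab.}, 45, 2017.

\bibitem{ACZ} A. Auffinger, W.-K. Chen, and Q. Zeng. The SK model is infinite step replica symmetry breaking at zero temperature. \emph{Comm. Pure Appl. Math.}, 73, 2020.

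\bibitem{HBC} H.-B. Chen. FRSB in the SK spin glass: convergence to full-interval support at zero temperature. arXiv:2607.18032, 2026.

\bibitem{CIM} H.-B. Chen, V. Issa, and J.-C. Mourrat. The convex structure of the Parisi formula for multi-species spin glasses. Preprint, 2025.

\bibitem{CHL} W.-K. Chen, M. Handschy, and G. Lerman. On the energy landscape of the mixed even $p$-spin model. \emph{Probab. Theory Related Fields}, 171, 2018.

\bibitem{CPS} W.-K. Chen, D. Panchenko, and E. Subag. Generalized TAP free energy. \emph{Comm. Pure Appl. Math.}, 76, 2023.

\bibitem{EMS} A. El Alaoui, A. Montanari, and M. Sellke. Optimization of mean-field spin glasses. \emph{Ann. Probab.}, 49, 2021.

\bibitem{GL} S. Graf and H. Luschgy. \emph{Foundations of quantization for probability distributions}. Lecture Notes in Math. 1730, Springer, 2000.

\bibitem{Gue} F. Guerra. Broken replica symmetry bounds in the mean field spin glass model. \emph{Comm. Math. Phys.}, 233:1--12, 2003.

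\bibitem{JT} A. Jagannath and I. Tobasco. A dynamic programming approach to the Parisi functional. \emph{Proc. Amer. Math. Soc.}, 144, 2016.

\bibitem{JK} V. Jani\v s and A. Kl\'i\v c. Hierarchical solutions of the Sherrington--Kirkpatrick model: exact asymptotic behavior near the critical temperature. \emph{Phys. Rev. B}, 74:054410, 2006.

\bibitem{Lop} P. Lopatto. Full replica symmetry breaking in the Sherrington--Kirkpatrick model. arXiv:2607.11756, 2026.

\bibitem{McC} D. E. McClure. Nonlinear segmented function approximation and analysis of line patterns. \emph{Quart. Appl. Math.}, 33, 1975.

\bibitem{Mou} J.-C. Mourrat. Un-inverting the Parisi formula. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 2025.

\bibitem{OS} R. Oppermann and M. J. Schmidt. Universality class of replica symmetry breaking, scaling behavior, and the low-temperature fixed-point order function of the Sherrington--Kirkpatrick model. \emph{Phys. Rev. E}, 78:061124, 2008.

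\bibitem{OSS} R. Oppermann, M. J. Schmidt, and D. Sherrington. Double criticality of the Sherrington--Kirkpatrick model at $T=0$. \emph{Phys. Rev. Lett.}, 98:127201, 2007.

\bibitem{Pan14} D. Panchenko. The Parisi formula for mixed $p$-spin models. \emph{Ann. Probab.}, 42:946--958, 2014.

\bibitem{Pan15} D. Panchenko. The free energy in a multi-species Sherrington--Kirkpatrick model. \emph{Ann. Probab.}, 43, 2015.

\bibitem{Par} G. Parisi. The order parameter for spin glasses: a function on the interval $0$--$1$. \emph{J. Phys. A}, 13:1101--1112, 1980.

\bibitem{Pei} Y. R. Pei. Upper deviations of the Sherrington--Kirkpatrick free energy: the fifth-order law and the onset of constrained Parisi measures. arXiv:2610.06480, 2026.

\bibitem{Pre} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.

\bibitem{Tal} M. Talagrand. The Parisi formula. \emph{Ann. of Math.}, 163:221--263, 2006.

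\bibitem{Tch} A. H. Tchen. Inequalities for distributions with given marginals. \emph{Ann. Probab.}, 8:814--827, 1980.

\end{thebibliography}

\end{document}
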